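# C¹-stability of proper Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crainic, Mestre and Struchiner, and independently del Hoyo and Fernandes, proved that every smooth deformation of a compact Lie groupoid is trivial. We show that no deformation is needed: every groupoid structure that is $C^1$-close to a compact Lie groupoid is isomorphic to it. The isomorphism obeys a linear estimate with no loss of derivatives, and the result fails in every Hölder topology below $C^1$. We prove a semi-local version for all proper groupoids and a global version for source-proper ones. We deduce that source-proper $C^1$ groupoids are uniquely smoothable, and that there are only countably many compact Lie groupoids and compact separated differentiable stacks.

## 1. Introduction

Manifolds are Hausdorff, second countable and, unless stated otherwise, without boundary. "Smooth" and "Lie" mean $C^\infty$, and $r$ is an integer with $1\le r<\infty$. A $C^r$ groupoid has $C^r$ structure maps, and its source and target are submersions.

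A groupoid $G\rightrightarrows M$ is *proper* if $(s,t)$ is proper, *s-proper* if $s$ is proper, and *compact* if $G$ is compact. We write $u(x)=1_x$ for the units and $G|_U$ for the arrows with both ends in $U$. The space of $n$-tuples of arrows with a common source is $G^{[n]}$. The division map is $\bar m:G^{[2]}\to G$, $\bar m(a,b)=ab^{-1}$.

### 1.1 Known results

The rigidity theorem of Crainic, Mestre and Struchiner [CMS, Theorems 1.7 and 7.4] says that a *smooth one-parameter family* of groupoid structures on a compact manifold is trivial. More generally, a smooth proper deformation of a proper groupoid is trivial near any compact invariant submanifold. The compact case was proved independently by del Hoyo and Fernandes [dHF1], and it is the form of rigidity recorded in the survey [BdH, Corollary 7.3].

These results require a smooth path. They do not decide whether a *nearby* structure is isomorphic to the given one, since nearby structures are not known beforehand to be joined by a path. The same distinction for foliations is discussed in [dHF2]. For actions of a fixed compact group on a compact manifold, $C^1$-nearby actions are conjugate, by Palais [P1] and Grove–Karcher [GK].

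There is a similar gap in regularity. Proper $C^r$ actions of Lie groups are $C^r$-equivalent to smooth ones, by Palais [P2] in the compact case and Illman [I] in general. For groupoids, Martínez Torres [MT] shows that a proper $C^k$ groupoid with $k\ge3$ has an analytic structure compatible with its $C^{k-1}$ structure. One derivative is lost in the Haar density.

### 1.2 New results

Let $G\rightrightarrows M$ be a Lie groupoid. Fix closed embeddings of $G$ and $M$ in $\mathbb R^N$, and a smooth map $\hat m:G\times G\to\mathbb R^N$ extending $\bar m$.

Let $G'$ be another groupoid structure, of class $C^r$, on the same two manifolds. We describe it by a quadruple $(s',t',u',\hat m')$, where $\hat m'$ is any $C^r$ extension of its division to $G\times G$. The extensions serve only to compare maps with different domains.

For a compact set $L\subset G$, we say that $G'$ is *$\varepsilon$-close to $G$ in $C^r$ on $L$* if, for some choice of $\hat m'$, the following have $C^r$ norm at most $\varepsilon$:
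$$s'-s\ \text{ and }\ t'-t\ \text{ on }L,\qquad u'-u\ \text{ on }s(L),\qquad \hat m'-\hat m\ \text{ on }L\times L.$$

**Theorem A.** *Let $G\rightrightarrows M$ be a proper Lie groupoid, let $U\subset M$ be open and relatively compact, and let $r\geq1$. There are a compact set $L\subset G$ and constants $\varepsilon_0,C>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and a $C^r$ groupoid structure $G'$ is $\varepsilon$-close to $G$ in $C^r$ on $L$, then there is a $C^r$ isomorphism $\Phi$ of $G|_U$ onto an open subgroupoid of $G'$ with*
$$\|\Phi-\mathrm{id}\|_{C^r}\le C\varepsilon .$$
*If $G'$ is smooth, then $\Phi$ can be chosen smooth. If $G$ is compact and $U=M$, then $\Phi$ is an isomorphism $G\to G'$.*

All the structure maps may vary, and $G'$ need not be proper. With $r=1$, a smooth structure that is only $C^1$-close to a compact Lie groupoid is $C^\infty$-isomorphic to it.

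**Theorem B.** *Let $G$ be an s-proper Lie groupoid, and let $\mathcal V$ be a neighbourhood of $\mathrm{id}_G$ in the Whitney $C^r$ topology. Every $C^r$ groupoid structure $G'$ whose quadruple is sufficiently close to $(s,t,u,\hat m)$ in the Whitney $C^r$ topology admits an isomorphism $G'\to G$ lying in $\mathcal V$. It can be chosen smooth if $G'$ is smooth.*

**Theorem C.** *For every $r\ge1$, every s-proper $C^r$ groupoid is $C^r$-isomorphic to a Lie groupoid, which is unique up to smooth isomorphism.*

For s-proper groupoids, this removes both the restriction $k\ge3$ and the loss of a derivative in [MT].

**Corollary D.**

1. *On compact manifolds, the isomorphism type of a Lie groupoid structure is locally constant in the $C^1$ topology.*
2. *There are only countably many compact Lie groupoids up to isomorphism.*
3. *There are only countably many proper Lie groupoids with compact orbit space up to Morita equivalence.*

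**Proposition E.** *There is a compact Lie groupoid $G$ and a sequence of smooth groupoid structures on it, none isomorphic to $G$, which is bounded in $C^1$ and converges to $G$ in $C^{0,\alpha}$ for every $\alpha<1$.*

To my knowledge, Theorems A and B are new even if closeness of arbitrarily many derivatives is assumed. Section 8 recovers the rigidity theorem [CMS, Theorem 1.7] from Theorem A.

The examples of Palais and Richardson (see [CMS, Remark 7.2]) show that Theorem B fails for the compact-open topology. They also show that compactness is needed in Corollary D(2).

### 1.3 Method

We view the identity as an almost morphism $G'\to G$ and correct it by repeated averaging. This idea goes back to Grove–Karcher–Ruh [GKR], and was used for groupoids by Zung [Z] and Trentinaglia [T]. Working with source and division follows [CMS], and our averaging step is a nonlinear form of the homotopy operator in their vanishing theorem.

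The obstacle is that a Haar density of $G'$ involves first derivatives of its multiplication, so it has no $C^1$ bound. We therefore average with the Haar system of $G$, which is not invariant for $G'$. Lemma 3 shows that the resulting error is small without any loss of derivatives. This gives a $C^r$ morphism, which a second iteration replaces by a smooth one.

## 2. Preliminaries

**Norms.** We write $\|\cdot\|_r$ for the supremum of the covariant derivatives of order at most $r$, for fixed Riemannian metrics. Norms are taken over subsets of fixed compact sets. The product and chain rules give
$$\|fg\|_r\le C\|f\|_r\|g\|_r,\qquad \|f\circ h\|_r\le C\|f\|_r,\qquad \|Q\circ h-Q\circ h'\|_r\le C\|h-h'\|_r. \tag{1}$$
Here $Q$ is a fixed smooth map, and $h,h'$ range over a $C^r$-bounded set. These estimates are pointwise in origin, so the constants do not depend on the shape of the open sets involved.

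**Differential topology.** We write $O\Subset O'$ if $\overline O$ is a compact subset of $O'$. We use two groups of standard facts (see [H, Chapter 2]).

- **(T1)** Let $O\Subset O'\Subset O''$ be open subsets of a manifold. If a map $F$ from $O''$ to that manifold has $\|F-\mathrm{id}\|_r$ small, then $F$ embeds $O'$ and $F(O')\supset O$. Moreover $\|F^{-1}-\mathrm{id}\|_r\le C\|F-\mathrm{id}\|_r$ on $O$.
- **(T2)** In the Whitney $C^r$ topology, smooth maps are dense and diffeomorphisms form an open set. A diffeomorphism of an open subset that is sufficiently Whitney-close to the identity extends by the identity to a $C^r$ diffeomorphism of the whole manifold.

Note also that a groupoid morphism which is a diffeomorphism on arrows is an isomorphism.

**Moving between fibres.** For a smooth submersion $p:X\to Y$ there is a smooth map $\kappa_p$, defined near the graph of $p$ and with values in $X$, such that
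$$p(\kappa_p(x,y))=y,\qquad \kappa_p(x,p(x))=x.$$
To construct it, lift the short geodesic from $p(x)$ to $y$ by an Ehresmann connection, starting at $x$.

**Haar systems.** A proper Lie groupoid $G$ has a smooth right-invariant family of probability densities $\nu_x$ on the fibres $s^{-1}(x)$. They vanish outside a closed set $\Sigma$, which is a union of $t$-fibres and on which $s$ is proper. One obtains them by multiplying a Haar system by a cut-off function ([Cr]; see also [CMS, §6]).

We put $\Sigma_x=\Sigma\cap s^{-1}(x)$, so that $\Sigma_{t(g)}\,g=\Sigma_{s(g)}$.

If $G$ is s-proper, we take $\Sigma=G$. Averaging a proper function then gives a proper smooth function $\varrho:M\to[0,\infty)$ that is constant on orbits.

## 3. One averaging step

Let $H$ be a Lie groupoid embedded as a closed submanifold of $\mathbb R^N$, with tubular retraction $\rho$. Near the closed set $\mathcal T=\{(h,1_{t(h)}):h\in H\}\subset\mathbb R^{2N}$, define
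$$\kappa(v,z)=\kappa_t\big(\rho(v),t(\rho(z))\big)\in H .$$
The target of $\kappa(v,z)$ depends only on $z$, and $\kappa(h,1_{t(h)})=h$.

Choose an open set $\Omega\supset\mathcal T$ whose closure lies in the domain of $\kappa$. Then choose a smooth map $Q:\mathbb R^{3N}\to\mathbb R^N$ with
$$Q(v,w,z)=\kappa(v,z)^{-1}\kappa(w,z)\qquad\text{whenever }(v,z),(w,z)\in\Omega.$$
In particular,
$$Q(h,h',1_y)=h^{-1}h'\qquad\text{if }h,h'\in H\text{ and }t(h)=t(h')=y.\tag{2}$$

Let $K$ be a $C^r$ groupoid with source $s$, target $\tau$ and division $D(a,b)=a/b$. For a $C^r$ map $F:K\to\mathbb R^N$, define on $K^{[2]}$
$$X_F(k,g)=\big(F(k/g),\,F(k),\,F(k/k)\big),\qquad P_F=Q\circ X_F,\qquad e_F(k,g)=P_F(k,g)-F(g).$$
Define on $K^{[3]}$
$$E_F(k,a,b)=\big(e_F(k/b,a/b),\ e_F(k,a),\ e_F(k/a,a/a)\big).$$
Call $F$ *admissible* if $(F(k),F(k/k))\in\Omega$ for all $k$. Every morphism $K\to H$ is admissible.

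**Lemma 1.** *Let $F$ be admissible.*

*(a) $F$ is a morphism into $H$ if and only if $e_F=0$.*

*(b) For all $(k,a,b)\in K^{[3]}$, we have $P_F(k,b)=Q\big(X_F(a,b)+E_F(k,a,b)\big)$.*

*Proof.* Put $\tilde F(k)=\kappa(F(k),F(k/k))\in H$. Since $(k/g)/(k/g)=k/k$, we have
$$P_F(k,g)=\tilde F(k/g)^{-1}\tilde F(k).\tag{3}$$

(a) A morphism has $e_F=0$ by (2). Conversely, suppose $e_F=0$. Let $g,h$ be composable, and take $k$ with $s(k)=s(h)$. By (3),
$$F(g)=\tilde F(k/(gh))^{-1}\tilde F(k/h),\qquad F(h)=\tilde F(k/h)^{-1}\tilde F(k).$$
These are composable arrows of $H$, and their product is $\tilde F(k/(gh))^{-1}\tilde F(k)=F(gh)$.

(b) By definition,
$$X_F(a,b)+E_F(k,a,b)=\big(P_F(k/b,a/b),\,P_F(k,a),\,P_F(k/a,a/a)\big).$$
Put $c=\tilde F(k/a)$. By (3) and the identity $(k/b)/(a/b)=k/a$, this triple equals
$$\big(c^{-1}\tilde F(k/b),\ c^{-1}\tilde F(k),\ c^{-1}c\big).$$
By (2), $Q$ sends it to $\tilde F(k/b)^{-1}\tilde F(k)=P_F(k,b)$. ∎

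Now let $\nu_x$ be compactly supported probability densities on the source fibres of $K$, *not assumed invariant*. Define
$$TF(g)=\int P_F(k,g)\,d\nu_{s(g)}(k)=F(g)+\int e_F(k,g)\,d\nu_{s(g)}(k).\tag{4}$$
For $b\in K$, let $\mu_b$ be the pull-back of $\nu_{\tau(b)}$ under the diffeomorphism $k\mapsto k/b$ between source fibres. Invariance of $\nu$ means that $\mu_b=\nu_{s(b)}$ for all $b$. Put
$$\Delta_F(a,b)=\int e_F(k/b,a/b)\,d(\mu_b-\nu_{s(b)})(k),\qquad Z_F(a,b)=\big(\Delta_F(a,b),\,0,\,\Delta_F(a,a)\big).$$
Finally, by Taylor's formula,
$$R(x,y):=Q(x+y)-Q(x)-dQ_x(y)=B(x,y)(y,y),$$
where $B$ is a smooth family of bilinear maps.

**Lemma 2.** *Let $F$ be admissible. Write $X=X_F(a,b)$, $E=E_F(k,a,b)$ and $Z=Z_F(a,b)$. Write $\int\cdots d\nu$ for integration in $k$ against $\nu_{s(b)}$, and put $\bar E=\int E\,d\nu$. Then*
$$e_{TF}(a,b)=\big[Q(X+\bar E+Z)-Q(X+\bar E)\big]+R(X,\bar E)-\int R(X,E)\,d\nu.\tag{5}$$

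*Proof.* Changing variables in (4) gives
$$TF(a/b)=F(a/b)+\int e_F(k/b,a/b)\,d\mu_b(k).$$
This formula, its special case $b=a$, and (4) at $g=a$ give $X_{TF}(a,b)=X+\bar E+Z$. Lemma 1(b) gives $TF(b)=\int Q(X+E)\,d\nu$. Hence
$$e_{TF}(a,b)=Q(X+\bar E+Z)-\int Q(X+E)\,d\nu .$$
In $Q(X+\bar E)-\int Q(X+E)\,d\nu$, the Taylor terms of orders zero and one cancel. This gives (5). ∎

## 4. Averaging with the unperturbed Haar system

Fix a proper Lie groupoid $G\rightrightarrows M$, with $\nu$ and $\Sigma$ as in Section 2, and a compact set $L\subset G$.

A *piece in $L$* is a $C^r$ groupoid $K\rightrightarrows W$ such that:

- $K$ is an open subset of $G$ contained in $L$, and $W$ is an open subset of $M$;
- the source map of $K$ is $s|_K$;
- $\Sigma_x\subset K$ for all $x\in W$.

The other structure maps of $K$ need not be those of $G$. The *error* of $K$ is $\|D-\bar m\|_r$, taken on $K^{[2]}$.

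We apply Section 3 with $H=G$ and with the densities $\nu_x$ of $G$. All constants in this section are independent of $K$.

We need one elementary estimate. Let $\omega$ be a $C^j$ density along the fibres of the map $K^{[n+1]}\to K^{[n]}$ that forgets the first arrow. Suppose that its support is proper over $K^{[n]}$. Then
$$\Big\|\int\omega\Big\|_j\le C_j\|\omega\|_j .\tag{6}$$
To see this, extend $\omega$ by zero along the fibres, cover $L$ by finitely many submersion charts for $s$, and differentiate under the integral.

The density $\mu_b-\nu_{s(b)}$ involves $dD$, so it is small only in $C^{r-1}$. The next lemma shows that integration against it is nevertheless small on $C^r$.

**Lemma 3.** *There are $\varepsilon_1,C>0$ such that, for every piece $K$ in $L$ with error at most $\varepsilon\le\varepsilon_1$ and every $f\in C^r(K^{[3]})$, the function*
$$Jf(a,b)=\int f(k,a,b)\,d(\mu_b-\nu_{s(b)})(k)$$
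*is $C^r$ and satisfies $\|Jf\|_r\le C\varepsilon\|f\|_r$.*

*Proof.* We will express the 1-jet of $Jf$ using only the 1-jets of $D$ and $f$.

Fix an Ehresmann connection for $s:G\to M$. Let $\sigma_h:T_{s(h)}M\to T_hG$ be the horizontal lift and $\pi_h:T_hG\to\ker ds_h$ the vertical projection. For $v\in T_xM$, let $\dot\nu_v$ be the derivative of the family $\nu$ under horizontal transport in the direction $v$. It is a signed density on $s^{-1}(x)$ that vanishes outside $\Sigma$, and it depends smoothly on $v\in TM$.

Let $y\mapsto x(y)\in M$ be a $C^1$ map. Let $\psi(y,h)$ be a $C^1$ function of pairs with $s(h)=x(y)$, defined near the set where $h\in\Sigma$. For a tangent vector $\eta$, with $v=dx(\eta)$, we have
$$d\Big(\int\psi\,d\nu_{x(y)}\Big)(\eta)=\int d\psi(\eta,\sigma_hv)\,d\nu_{x(y)}(h)+\int\psi\,d\dot\nu_v .\tag{7}$$
Indeed, in a submersion chart write $\nu=n\,dh$ and $\sigma v=(v,Sv)$. Then $\dot\nu_v=(\partial_vn+\operatorname{div}(nSv))\,dh$, and (7) follows by integration by parts.

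Let $hb$ denote the product in $K$, and put
$$If(a,b)=\int f(k,a,b)\,d\mu_b(k)=\int f(hb,a,b)\,d\nu_{\tau(b)}(h).$$
Apply (7) to the last integral, with $\eta=(\alpha,\beta)\in T_{(a,b)}K^{[2]}$. Then return to the variable $k=hb$. To state the result, write
$$h=D(k,b),\qquad \ell=dD_{(k,b)},\qquad \ell_0=\pi_h\circ\ell(\,\cdot\,,0):\ker ds_k\to\ker ds_h .$$
The map $\ell_0$ is the differential of $k\mapsto k/b$, so it is invertible. We obtain
$$If=\int f\;\ell_0^*\nu(h),\qquad d(If)(\alpha,\beta)=\int\Big[df(w,\alpha,\beta)\;\ell_0^*\nu(h)+f\;\ell_0^*\dot\nu_v(h)\Big],\tag{8}$$
where the integrals are over $k$. Here $v=d\tau(\beta)$, and $w\in T_kG$ is the derivative of $hb$ in the direction $(\sigma_hv,\beta)$.

Differentiating $D(hb,b)=h$ gives $\ell(w,\beta)=\sigma_hv$. Therefore
$$ds(w)=ds(\beta),\qquad \pi_h\,\ell(w,\beta)=0,\qquad v=ds\,\ell(w,\beta).\tag{9}$$

Equations (9) make sense for any 1-jet $(k,b,h,\ell)$ of a map $G^{[2]}\to G$. Whenever $\ell_0$ is invertible, they determine $w$ and $v$ uniquely, smoothly in the jet and linearly in $\beta$. So (8) has the form
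$$j^1(If)(a,b)=\int\Theta\big(a,\,j^1D(k,b)\big)\cdot j^1f(k,a,b).\tag{10}$$
Here $\Theta$ is a smooth family of density-valued linear maps, defined wherever $\ell_0$ is invertible. It does not depend on $K$, $D$ or $f$.

The same computation applies with the product and division of $G$ in place of those of $K$. It evaluates $f$ only for $k$ near $\Sigma_{t(b)}b=\Sigma_{s(b)}\subset K$. By invariance of $\nu$, the integral being differentiated is then $\int f\,d\nu_{s(b)}$. Subtracting the two versions of (10) gives
$$j^1(Jf)=\int\big[\Theta(a,j^1D)-\Theta(a,j^1\bar m)\big]\cdot j^1f .$$

For small $\varepsilon_1$, both jets stay in a fixed compact subset of the domain of $\Theta$. By (1), the bracket has $C^{r-1}$ norm at most $C\varepsilon$.

The integrand vanishes unless $k\in\Sigma_{s(b)}$ or $k=hb$ in $K$ for some $h\in\Sigma_{\tau(b)}$. Its support is therefore proper over $K^{[2]}$. By (6), $\|j^1(Jf)\|_{r-1}\le C\varepsilon\|f\|_r$, as required. ∎

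**Proposition 4.** *There are $\varepsilon_2,C>0$ with the following property. Let $K$ be a piece in $L$ with error at most $\varepsilon\le\varepsilon_2$, and let $F_0:K\to G$ be the inclusion. Then $F_n=T^nF_0$ converges in $C^r$ to a groupoid morphism $F:K\to G$, and $\|F-F_0\|_r\le C\varepsilon$.*

*Proof.* Write $e_n=e_{F_n}$. By (2),
$$e_0(k,g)=Q\big(D(k,g),k,D(k,k)\big)-Q\big(\bar m(k,g),k,\bar m(k,k)\big),$$
so $\|e_0\|_r\le C_1\varepsilon$ by (1).

Since $L$ is compact, there is $\delta\in(0,\varepsilon_1]$ such that $\varepsilon\le\delta$ and $\|F-F_0\|_r\le\delta$ imply that $F$ is admissible. For such $F$, the maps $X_F$ and $e_F$ are uniformly bounded in $C^r$. By (1), (6) and Lemma 3,
$$\|E_F\|_r+\|\bar E\|_r\le C\|e_F\|_r,\qquad \|Z_F\|_r\le C\varepsilon\|e_F\|_r .$$
After enlarging $C_1$, formulas (4) and (5) give
$$\|TF-F\|_r\le C_1\|e_F\|_r,\qquad \|e_{TF}\|_r\le C_1\big(\varepsilon+\|e_F\|_r\big)\|e_F\|_r.\tag{11}$$

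Choose $\varepsilon_2\le\delta$ with $C_1(1+C_1)\varepsilon_2\le\frac12$ and $2C_1^2\varepsilon_2\le\delta$. By induction,
$$\|e_n\|_r\le2^{-n}C_1\varepsilon,\qquad \|F_n-F_0\|_r\le2C_1^2\varepsilon .$$
So $F_n$ converges in $C^r$ to an admissible map $F$ with $e_F=0$. By Lemma 1(a), $F$ is a morphism. ∎

## 5. Smoothing morphisms

**Proposition 5.** *Let $K\rightrightarrows W$ be a proper Lie groupoid, $H$ a Lie groupoid, and $F:K\to H$ a $C^r$ morphism.*

*(a) For every open $V\Subset W$, the restriction of $F$ to $K|_V$ is a $C^r$ limit of smooth morphisms $K|_V\to H$.*

*(b) If $K$ is s-proper, then every Whitney $C^r$ neighbourhood of $F$ contains a smooth morphism.*

*Proof.* This time we use an invariant system $(\nu,\Sigma)$ of $K$ itself, so that $Z=0$ in (5).

(a) We may enlarge $V$ so that $\Sigma_x\subset K|_V$ for all $x\in V$. To do so, intersect the saturation of $V$ with a relatively compact open set containing $\overline V\cup t(\Sigma\cap s^{-1}(\overline V))$. Then $T$ acts on maps $K|_V\to\mathbb R^N$, and (6) holds for every $j$. All norms below are taken over $K|_V$ and its fibre products.

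Choose a smooth map $F_0:K\to\mathbb R^N$ with $\|F_0-F\|_r\le\eta$. Put $F_n=T^nF_0$ and $e_n=e_{F_n}$. Each $F_n$ is smooth, with bounded derivatives of every order.

Since $e_F=0$, we have $\|e_0\|_r\le C\eta$. Maps $C^r$-close to $F$ are admissible and satisfy (11) with $\varepsilon=0$. For small $\eta$, the previous induction shows that $\sum_n\|e_n\|_r<\infty$. It also shows that $F_n$ converges to a morphism $F_\infty$ with $\|F_\infty-F\|_r\le C\eta$.

It remains to prove that $\sum_n\|e_n\|_j<\infty$ for every $j$. By (4), this makes $F_\infty$ smooth.

Let $j>r$, and suppose that $p_n=\|e_n\|_{j-1}$ is summable. Then the $F_n$ are bounded in $C^{j-1}$. Put $q_n=1+\max_{i\le n}\|F_i\|_j$.

Derivatives of top order enter the chain rule linearly. Hence the maps $X$, $E$, $\bar E$, $B(X,E)$ and $B(X,\bar E)$ associated with $F_n$ are bounded in $C^{j-1}$ and have $C^j$ norm at most $Cq_n$.

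In each term of a derivative of order at most $j$ of $B(X,E)(E,E)$, at most one factor is differentiated $j$ times. In particular, at least one factor $E$ is differentiated fewer than $j$ times, and it contributes at most $Cp_n$. The same holds for $\bar E$. So (5) and (4) give
$$\|e_{n+1}\|_j\le Cp_nq_n,\qquad q_{n+2}\le(1+Cp_n)\,q_{n+1}.$$
The second inequality shows that $q_n$ is bounded. The first then shows that $\|e_n\|_j$ is summable.

(b) Take $\Sigma=K$. The sets $V_i=\varrho^{-1}(i-1,i+1)$, $i\geq0$, form a locally finite cover of $W$ by saturated, relatively compact open sets. Given numbers $\eta_i>0$, use (T2) to choose one smooth $F_0$ that is $\eta_i$-close to $F$ in $C^r$ on $K|_{V_i}$ for every $i$. The sequence $T^nF_0$ is defined on all of $K$. If the $\eta_i$ are small enough, the proof of (a) applies to it on each $K|_{V_i}$. ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem A

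Choose open sets $U\Subset V_0\Subset V_1\Subset\dots\Subset V_8\Subset M$ such that $V_4$ contains the compact set
$$S=t\big(\Sigma\cap s^{-1}(\overline{V_3})\big).$$
Put $G_i=G|_{V_i}$. By properness, $G_i\Subset G_{i+1}$ and $L=\overline{G_8}$ is compact. Throughout, $\varepsilon$ is small in terms of these choices.

**Step 1: making the source maps agree.** Let $\chi:G\to[0,1]$ be smooth, equal to $1$ on $G_7$, and supported in $G_8$. Let $\rho_M$ be the tubular retraction onto $M$. Define
$$\varphi(g)=\kappa_s\Big(g,\ \rho_M\big(s(g)+\chi(g)(s'(g)-s(g))\big)\Big).$$
This map is the identity outside $G_8$, and $\|\varphi-\mathrm{id}\|_r\le C\varepsilon$. So it is a diffeomorphism, and its inverse satisfies a bound of the same form. It is smooth if $G'$ is smooth, and $s\circ\varphi=s'$ on $G_7$.

It suffices to prove the theorem for the structure obtained by transporting $G'$ along $\varphi$. Its division is the restriction of $\varphi\circ\hat m'\circ(\varphi^{-1}\times\varphi^{-1})$. By (1), we may therefore assume that $s'=s$ on $G_6$, and that the following have $C^r$ norm at most $C\varepsilon$:
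$$t'-t\ \text{ on }G_6,\qquad u'-u\ \text{ on }V_6,\qquad \bar m'-\bar m\ \text{ on }G_6^{[2]}.$$

**Step 2: finding a piece.** Let
$$K^+=\{g\in G_6:\ s(g)\in V_4,\ t'(g)\in V_4\}.$$
Since $t'$ is close to $t$, we have $K^+\subset G_5$. The set $K^+$ contains $u'(V_4)$. It is closed under $\bar m'$, because $\bar m'(a,b)$ is close to $ab^{-1}\in G_5$ and so lies in $G_6$. Thus $K^+$ is an open subgroupoid of $G'$ over $V_4$.

It is also proper. Indeed, the preimage under $(s,t')$ of a compact subset of $V_4\times V_4$ is closed in $G_6$ and lies in the compact set $\overline{G_5}\subset G_6$.

Let $W$ be the $K^+$-saturation of $V_2$, and let $K=K^+|_W$. Then $K$ is proper and contains $\overline{G_1}$.

Let $x\in W$. There is $g\in K^+$ with $s(g)=x$ and $t'(g)\in V_2$, and hence $t(g)\in V_3$. Therefore $t(\Sigma_x)=t(\Sigma_{t(g)})\subset S$. Since $S$ is a compact subset of $V_4$, we get $\Sigma_x\subset G_4$ and $t'(\Sigma_x)\subset V_4$. So $\Sigma_x\subset K$. Thus $K$ is a piece in $L$ with error at most $C\varepsilon$.

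**Step 3: the morphism.** Proposition 4 gives a $C^r$ morphism $F:K\to G$ with $\|F-\mathrm{id}\|_r\le C\varepsilon$.

If $G'$ is smooth, choose an open $V\Subset W$ with $K|_V\supset\overline{G_1}$. By Proposition 5(a), we may replace $F$ by a smooth morphism on $K|_V$ that is $\varepsilon$-close to it in $C^r$.

**Step 4: inversion.** By (T1), $F$ embeds $G_0$ and $F(G_0)\supset G|_U$. Let $\Phi:G|_U\to G_0$ be the inverse. It is an open embedding with $\|\Phi-\mathrm{id}\|_r\le C\varepsilon$.

To see that $\Phi$ is a morphism, let $a,b\in G|_U$ have the same source $x$. The units $u'(s(\Phi a))$ and $u'(s(\Phi b))$ are close to $u(x)$, so they lie in $G_0$. Both are sent to $u(x)$ by $F$, so both equal $\Phi(u(x))$.

Hence $\bar m'(\Phi a,\Phi b)$ is defined. It is close to $ab^{-1}$, so it lies in $G_0$, and $F$ sends it to $ab^{-1}$. Thus
$$\bar m'(\Phi a,\Phi b)=\Phi(ab^{-1}).$$
So $\Phi$ preserves units and division, and is an injective morphism. Its image is an open subgroupoid of $G'$.

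If $G$ is compact and $U=M$, then $\Phi$ is $C^1$-close to $\mathrm{id}_G$, and so it is onto. ∎

### Proof of Theorem B

The compact sets $L_i=s^{-1}(\varrho^{-1}[i-3,i+3])$, $i\geq0$, form a locally finite family. For any numbers $\varepsilon_i>0$, we may therefore require that $G'$ be $\varepsilon_i$-close to $G$ on $L_i$ for all $i$.

The map $\varphi(g)=\kappa_s(g,s'(g))$ is Whitney-close to the identity, so it is a diffeomorphism. After transporting $G'$ along it, we have $s'=s$ everywhere. The errors on each $L_i$ can still be made as small as we wish. In particular, we may assume that $|\varrho(t'(g))-\varrho(s(g))|<1$ for all $g$.

Let $W_i$ be the $G'$-saturation of $\varrho^{-1}(i-1,i+1)$. Then $K_i=s^{-1}(W_i)=G'|_{W_i}$ is a piece in $L_i$, and these pieces cover $G'$.

The sequence $T^n(\mathrm{id})$ is defined on all of $G'$, and Proposition 4 applies to its restriction to each $K_i$. Its limit is a $C^r$ morphism $G'\to G$ that is as Whitney-close to the identity as we wish. If $G'$ is smooth, Proposition 5(b) replaces it by a smooth morphism that is still Whitney-close to the identity. By (T2), it is an isomorphism. Composing it with $\varphi$ gives the required element of $\mathcal V$. ∎

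## 7. Proof of Theorem C

The next lemma is Zung's linearization theorem, which [Z] also states in finite regularity. The argument there uses a Haar density as smooth as the groupoid, so we give a proof that avoids one. The rescaling is as in [CS].

**Lemma 6.** *Let $G$ be a proper $C^r$ groupoid, and let $\{x_0\}$ be an orbit. Over some neighbourhood of $x_0$, the groupoid $G$ is $C^r$-isomorphic to $\Gamma\ltimes\mathbb B$. Here $\Gamma$ is a compact Lie group acting orthogonally on an open ball $\mathbb B$, whose centre corresponds to $x_0$.*

*Proof.* The fibre $\Gamma=s^{-1}(x_0)$ is a compact $C^r$ group. By the solution of Hilbert's fifth problem for compact groups, it is a Lie group, so it has a faithful continuous matrix representation $\pi$. For a $C^r$ bump function $f\geq 0$ concentrated near $1$, the identity
$$\pi(g)\int f(h)\pi(h)\,dh=\int f(g^{-1}h)\pi(h)\,dh$$
shows that $\pi$ is $C^r$. It is injective and has constant rank, so it is an embedding. Thus the Lie structure on $\Gamma$ is compatible with the given $C^r$ structure.

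Restrict $G$ to a relatively compact neighbourhood of $x_0$. By properness, every neighbourhood of $\Gamma$ then contains $s^{-1}(V)$ for some neighbourhood $V$ of $x_0$. Hence $x_0$ has arbitrarily small saturated open neighbourhoods, of the form $t(s^{-1}(V))$.

Let $p$ be a $C^r$ retraction of a neighbourhood of $\Gamma$ onto $\Gamma$. Then $(p,s)$ is a diffeomorphism near $\Gamma$. So we may assume that $G=\Gamma\times W_0$, where $W_0\subset\mathbb R^n$ is open, $x_0=0$, and $s$ is the projection. With $\tau$ denoting the target, the division has the form
$$D(a,b,x)=\big(\gamma(a,b,x),\tau(b,x)\big),\qquad \gamma(a,b,0)=ab^{-1},\qquad\tau(b,0)=0 .$$

Put $\lambda(b)=\partial_x\tau(b,0)$. Differentiate the identities $\tau(D(a,b,x))=\tau(a,x)$ and $\tau(1_x)=x$ at $x=0$. This gives $\lambda(ab^{-1})\lambda(b)=\lambda(a)$ and $\lambda(1)=\mathrm{id}$. So $\lambda$ is a continuous, hence smooth, representation, which we may take to be orthogonal. The division of $\Gamma\ltimes\mathbb R^n$ is $\bar m(a,b,x)=(ab^{-1},\lambda(b)x)$.

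Rescaling the coordinate $x$ replaces $D$ by
$$D_\theta(a,b,x)=\big(\gamma(a,b,\theta x),\ \theta^{-1}\tau(b,\theta x)\big).$$
Along $x=0$, the $r$-jet of $D_\theta-\bar m$ is $O(\theta)$. Indeed, a derivative of order $i$ in $x$ is multiplied by $\theta^i$ in the first component and by $\theta^{i-1}$ in the second. The terms that do not acquire a positive power of $\theta$ agree with those of $\bar m$.

Let $L$ be the product of $\Gamma$ with the closed unit ball. Fix a small $\theta$, and then a small saturated open neighbourhood $W$ of $0$. By continuity of the $r$-jet, $\Gamma\times W$ with division $D_\theta$ is a piece in $L\subset\Gamma\ltimes\mathbb R^n$, with error as small as we wish.

Proposition 4 gives a $C^r$ morphism $F:\Gamma\times W\to\Gamma\ltimes\mathbb R^n$ with invertible differential. The two structures agree on $\Gamma\times\{0\}$, so by (4) every iterate is the identity there.

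Hence, after shrinking the saturated set $W$, the map $F$ is an open embedding. Its image contains $\Gamma\times\mathbb B$ for a small ball $\mathbb B$. Restricting to the preimage of $\mathbb B$ proves the lemma. ∎

**Lemma 7.** *Every point $x_0$ in the base of an s-proper $C^r$ groupoid $G$ has a saturated open neighbourhood $A$ such that $G|_A$ is $C^r$-isomorphic to a Lie groupoid.*

*Proof.* This is the usual slice argument [W, CS], carried out in class $C^r$.

Put $\mathcal P_0=s^{-1}(x_0)$. Every arrow lies on a $C^r$ local bisection. Left translations by these show that $t|_{\mathcal P_0}$ has constant rank. Since $\mathcal P_0$ is compact, the orbit $O=t(\mathcal P_0)$ is its topological quotient by the isotropy group. Thus $t:\mathcal P_0\to O$ is open, and $O$ is an embedded $C^r$ submanifold.

Choose a disc $S$ of complementary dimension that meets $O$ transversally and only at $x_0$. Put $\mathcal P=s^{-1}(S)$. The map $t:\mathcal P\to M$ is a submersion at $1_{x_0}$, and hence along $\mathcal P_0$ by left translation. By s-properness, it is a submersion everywhere after shrinking $S$.

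So $G|_S$ is a proper $C^r$ groupoid with fixed point $x_0$. By Lemma 6, after shrinking again, we may identify it with $\Gamma\ltimes\mathbb B$.

The formula $h\cdot p=p\,(h,s(p))^{-1}$ defines a free $C^r$ action of $\Gamma$ on $\mathcal P$, and $s:\mathcal P\to\mathbb B$ is equivariant. The set $A=t(\mathcal P)$ is open and saturated. Division $\mathcal P\times_{\mathbb B}\mathcal P\to G|_A$ is a surjective submersion whose fibres are the $\Gamma$-orbits.

By [P2, I], $\mathcal P_0$ has a compatible smooth structure for which the action is smooth. By the Mostow–Palais theorem, it embeds smoothly and equivariantly in an orthogonal representation. Extend this embedding to a $C^r$ map on $\mathcal P$, average over $\Gamma$, and compose with the equivariant tubular retraction. This gives an equivariant $C^r$ retraction $q$ of a neighbourhood of $\mathcal P_0$ onto $\mathcal P_0$.

After shrinking $\mathbb B$, the map $(q,s):\mathcal P\to\mathcal P_0\times\mathbb B$ is an equivariant $C^r$ diffeomorphism. Therefore $G|_A$ is $C^r$-isomorphic to the Lie groupoid
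$$(\mathcal P_0\times\mathcal P_0\times\mathbb B)/\Gamma\ \rightrightarrows\ (\mathcal P_0\times\mathbb B)/\Gamma.\qquad∎$$

**Proof of Theorem C.** By Proposition 5(b) and (T2), a $C^r$ isomorphism between s-proper Lie groupoids can be Whitney-approximated by smooth isomorphisms. This proves uniqueness.

For existence, we imitate the smoothing of $C^r$ manifolds in [H, Chapter 2]. Cover $M$ by countably many sets $A_1,A_2,\dots$ as in Lemma 7. Suppose that $G|_A$ has a compatible Lie groupoid structure, where $A=A_1\cup\dots\cup A_n$. Put $A'=A_{n+1}$.

The s-proper groupoid $G|_{A\cap A'}$ inherits two smooth structures, one from $A'$ and one from $A$. Approximate its identity map by a smooth isomorphism $\psi$ from the first to the second. If the approximation is close enough, then by (T2) $\psi$ extends by the identity to a $C^r$ diffeomorphism of $G|_{A'}$. The extension is a groupoid automorphism, because $A\cap A'$ is saturated.

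Transport the smooth structure of $G|_{A'}$ by this automorphism. It now agrees with that of $G|_A$ on the overlap. Since $G|_{A\cup A'}=G|_A\cup G|_{A'}$, we have extended the smooth structure over $A\cup A'$ without changing it over $A$. Induction completes the proof. ∎

## 8. Consequences and sharpness

### Recovering rigidity under smooth deformations

Let $G_\lambda$ be a smooth family of groupoid structures on a compact manifold $G$, defined for $\lambda$ near $0$. For small $\theta>0$, give $G\times\mathbb R$ the groupoid structure whose fibre over $\lambda$ is $G_{\theta\arctan\lambda}$. As $\theta\to0$, it converges in $C^1$ on compact sets to the proper groupoid $G_0\times\mathbb R$.

Apply Theorem A with $U=M\times(-2,2)$. The map $\mathrm{pr}_G\circ\Phi^{-1}$ is defined on $G\times(-1,1)$. It is a smooth family of morphisms $G_{\theta\arctan\lambda}\to G_0$. Each is $C^1$-close to the identity, and so is an isomorphism. Composing with the inverse of the one at $\lambda=0$ gives [CMS, Theorem 1.7].

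### Proof of Corollary D

Part (1) is Theorem A with $r=1$.

For (2), the quadruples describing Lie groupoid structures on given compact manifolds form a second countable space. A locally constant function on such a space takes countably many values. There are only countably many compact manifolds, with or without boundary, up to diffeomorphism. This proves (2).

For (3), we first reduce to countably many underlying manifolds. Let $G\rightrightarrows M$ be proper with compact orbit space, and let $f:M\to[0,\infty)$ be smooth and proper. By Sard's theorem, choose $c$ so that $U=\{f<c\}$ meets every orbit, and so that $c$ is a regular value both of $f$ and of
$$\Psi:G\times\mathbb R\to\mathbb R,\qquad\Psi(g,\theta)=\theta f(s(g))+(1-\theta)f(t(g)).$$
Then $G|_U$ is Morita equivalent to $G$.

The function $\psi=(c-f\circ s)(c-f\circ t)$ is positive on the relatively compact set $G|_U$ and vanishes on its boundary. At a critical point of $\psi$ in $G|_U$,
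$$\theta\,d(f\circ s)+(1-\theta)\,d(f\circ t)=0,\qquad\text{where }\ \theta=\frac{c-f\circ t}{2c-f\circ s-f\circ t}\in(0,1).$$
Suppose such points accumulate at a boundary point. If $f\circ s=f\circ t=c$ there, then $c$ is a critical value of $\Psi$. If only one of the two equals $c$, then $c$ is a critical value of $f$. Both cases are excluded.

So $1/\psi$ is a proper function on $G|_U$ with compact critical set. Hence $G|_U$, like $U$, is diffeomorphic to the interior of a compact manifold with boundary.

It now suffices to consider structures on fixed manifolds $G$ and $M$. Fix exhaustions by open sets, $U_1\Subset U_2\Subset\cdots$ of $M$ and $O_1\Subset O_2\Subset\cdots$ of $G$. Say that a proper structure has *type* $(i,j)$ if $U_i$ meets every orbit and the restriction to $U_{i+1}$ lies in $O_j$. Every proper structure with compact orbit space has some type.

Let $G$ and $G'$ both have type $(i,j)$, with $G'$ close to $G$ in the compact-open $C^1$ topology. Since $s',t'$ are close to $s,t$ on $O_j$, we have $G'|_{U_{i+1}}\subset G|_{U_{i+2}}$.

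Apply Theorem A with $U=U_{i+3}$. By (T1), the image of $\Phi$ contains $G|_{U_{i+2}}$. So $\Phi$ identifies $G|_V$ with $G'|_{U_{i+1}}$, where $V$ is the preimage of $U_{i+1}$ under the base map. This set $V$ contains $U_i$. Both restrictions meet all orbits, so $G$ and $G'$ are Morita equivalent.

The Morita class is therefore locally constant on the second countable space of structures of each type. This proves (3). ∎

### Proof of Proposition E

Mazur [M] constructed a compact contractible smooth 4-manifold whose boundary $Y$ is not simply connected and whose double is diffeomorphic to $S^4$. Exchanging the two halves gives a smooth involution $\iota$ of $S^4$ with fixed set $Y$.

Near a fixed point, $\iota$ is a linear reflection in a suitable chart. By the disc theorem, after conjugating by a diffeomorphism, we may assume that $\iota$ agrees with a linear reflection $\iota_0$ near the point $\infty$ of $S^4=\mathbb R^4\cup\{\infty\}$.

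For $0<\theta\le1$, put $\iota_\theta(x)=\theta\,\iota(x/\theta)$. These are smooth involutions of $S^4$, and
$$\iota_\theta(x)-\iota_0(x)=\theta\,(\iota-\iota_0)(x/\theta).$$
Since $\iota-\iota_0$ has compact support in $\mathbb R^4$, this difference is $O(\theta)$ in $C^0$ and bounded in $C^1$. It is therefore $O(\theta^{1-\alpha})$ in $C^{0,\alpha}$.

The action groupoids of the $\iota_\theta$ are structures on $\mathbb Z/2\times S^4$ with the same source and unit maps. They are bounded in $C^1$, and they converge in $C^{0,\alpha}$ to the action groupoid of $\iota_0$ as $\theta\to0$. The set of points with nontrivial isotropy is diffeomorphic to $Y$ for $\theta>0$, and is $S^3$ for the limit. So none of them is isomorphic to the limit. ∎
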